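\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumerate}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in

\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbf C}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bpi}{{\boldsymbol\pi}}
\newcommand{\brho}{{\boldsymbol\rho}}
\newcommand{\Ifin}{\mathcal I^{fin}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title[Blocks of graded level zero representations]{A short proof of the block decomposition for graded level zero integrable representations}
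\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the category $\Ifin$ of integrable level zero modules, with finite-dimensional weight spaces, over an untwisted affine Lie algebra. Its simple objects have been known since \cite{C,CP}. The category is not semisimple and its objects may have infinite length. Chari and Greenstein \cite{CG} proved that every object is nevertheless a direct sum of indecomposables. They also determined the blocks when the underlying simple Lie algebra $\lie g$ is simply laced: there is one block for each $\bc^\times$-orbit of finitely supported functions from $\bc^\times$ to the weight lattice of $\lie g$ modulo its root lattice. We give a short proof of both results, for $\lie g$ of any type. Apart from textbook facts, we use only the classification of the simple objects.

The functions in question are the spectral characters of Chari and Moura \cite{CM}, which label the blocks of finite-dimensional modules over the loop algebra $L(\lie g)$. Extensions between finite-dimensional simple modules were later computed in \cite{Ko,NS}. In that setting every module is killed by an ideal of finite codimension. By contrast, $L(\lie g)$ acts either trivially or faithfully on an object of $\Ifin$. The hard step in the graded case is to show that different spectral characters do not occur in one indecomposable module. In \cite{CG} this is done by identifying graded Weyl modules with summands of loop modules and then analysing extensions according to their highest weights. The identification is deduced from the dimension conjecture of \cite{CPweyl}, and so rests on the work on extremal weight modules in \cite{BN,K}, or on \cite{CL,FoL}. Related results for toroidal algebras are in \cite{Kh}.

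In Section~\ref{Fin} we observe that the degree zero part of an object is finite-dimensional, and is non-zero if the object is non-trivial. Counting its dimension gives the decomposition into indecomposables (Theorem~\ref{main1}). The parametrization of blocks (Theorem~\ref{main2}) is proved in the last two sections. Section~\ref{Link} shows that simple objects with the same spectral character are linked. It uses the extensions constructed in \cite{CM} and the idea, taken from \cite[5.7]{CG}, of adding a copy of the adjoint representation at a new point. We add this copy once, at the start, so that all further loop modules are simple.

Section~\ref{Char} contains the main simplification. We restrict to the abelian subalgebra $L(\lie h)$, where $\lie h$ is a Cartan subalgebra. On the relevant spaces of linear maps, $L(\lie h)$ acts by Laurent polynomials in three commuting operators. If the spectral characters differ, these polynomials have no common zero, and Hilbert's Nullstellensatz splits every extension. No Weyl modules appear, and trivial modules are treated together with the others. Restricting a cocycle to a subalgebra is a classical device \cite{HS}, and viewing spectral characters as $\ell$-weights modulo $\ell$-roots is familiar from the finite-dimensional quantum theory \cite{CM1,Y}.

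\section{Preliminaries}\label{Pre}

\subsection{}\label{P10}
Fix a finite-dimensional complex simple Lie algebra $\lie g$, a Cartan subalgebra $\lie h$ and a system of positive roots. We write $R$ for the set of roots, $\theta$ for the highest root, $Q\subset P$ for the root and weight lattices, and $\Gamma=P/Q$. For $\alpha\in R$ choose $x_\alpha\in\lie g_\alpha$ so that $[x_\alpha,x_{-\alpha}]$ is the coroot $\alpha^\vee$. The dominance order on $P$ is denoted by $\le$. The set $P^+$ of dominant weights meets every coset of $Q$, and $V(\lambda)$ is the simple $\lie g$-module of highest weight $\lambda\in P^+$.

Call $\lambda,\mu\in P^+$ \emph{adjacent} if $V(\mu)$ occurs in $\lie g\otimes V(\lambda)$. This relation is symmetric because $\lie g\cong\lie g^*$. The next lemma is \cite[Proposition~1.2]{CM}. We give a variant of the proof there, which is due to Etingof; see also the appendix to \cite{NS}.

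\begin{lem}
If $\lambda,\mu\in P^+$ and $\lambda-\mu\in Q$, then $\lambda$ and $\mu$ are joined by a finite sequence in $P^+$ whose consecutive terms are adjacent.
\end{lem}

\begin{proof}
The adjoint group $G$ is closed in $SL(\lie g)$, so the matrix coefficients of the modules $\lie g^{\otimes n}$, $n\ge0$, span $\bc[G]$. Hence every simple $G$-module occurs in some $\lie g^{\otimes n}$. The weights of $V(\lambda)^*\otimes V(\mu)$ lie in $Q$, so this is a $G$-module, and it has a simple summand in common with some $\lie g^{\otimes n}$. Thus $V(\mu)$ occurs in $\lie g^{\otimes n}\otimes V(\lambda)$. If $n>0$, then $\mu$ is adjacent to the highest weight of a simple summand of $\lie g^{\otimes(n-1)}\otimes V(\lambda)$, and we conclude by induction on $n$.
\end{proof}

\subsection{}\label{P20}
For a Lie algebra $\lie a$ put $L(\lie a)=\lie a\otimes\bc[t^{\pm1}]$. Let $L^e(\lie g)=L(\lie g)\oplus\bc d$, where $[d,x\otimes t^n]=nx\otimes t^n$. If $V$ is an $L^e(\lie g)$-module, $\mu\in P$ and $n\in\bz$, set
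$$
V[n]=\{v\in V: dv=nv\},\qquad V_{\mu+n\delta}=\{v\in V[n]: hv=\mu(h)v\ \text{for all } h\in\lie h\}.
$$
The objects of $\Ifin$ are the $L^e(\lie g)$-modules $V$ such that $V=\bigoplus_{\mu,n}V_{\mu+n\delta}$, each $V_{\mu+n\delta}$ is finite-dimensional, and each $x_\alpha\otimes t^n$ acts locally nilpotently. This category is closed under subquotients. A subspace of $V$ is \emph{graded} if it is stable under $d$.

We write $V^{L(\lie g)}$ for the submodule of vectors killed by $L(\lie g)$, and call $V$ \emph{trivial} if $V=V^{L(\lie g)}$. A trivial object is a direct sum, possibly infinite, of one-dimensional modules.

\section{Finiteness and blocks in the category $\Ifin$}\label{Fin}

Our first goal is the following result, which is \cite[Theorem~1]{CG}.

\begin{thm}\label{main1}
Every object $V$ of $\Ifin$ is a direct sum of indecomposables. In fact $V=U_1\oplus U_2$, where $U_1$ is trivial, and $U_2$ is a finite direct sum of indecomposables and contains $V_{\mu+n\delta}$ for all $\mu\ne0$ and $n\in\bz$.
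\end{thm}

\noindent
The last condition implies the equality $U_2^+=V^+$ of \cite{CG}, since the space $V^+$ defined there consists of highest weight vectors with $\mu\neq0$.

\subsection{}\label{F10}
The first half of the next proof uses minimal weights, as in \cite[3.3]{CG}.

\begin{lem}
Let $V$ be an object of $\Ifin$. Then $\dim V[0]<\infty$, and $V[0]\ne0$ if $V$ is non-trivial.
\end{lem}

\begin{proof}
The $\lie g$-module $V[0]$ is integrable, hence a direct sum of modules $V(\lambda)$. A weight $\mu$ of $V(\lambda)$ of minimal length satisfies $\mu(\alpha^\vee)\le1$ for all $\alpha\in R$, since otherwise $\mu-\alpha$ would be a shorter weight. Only finitely many $\mu\in P$ satisfy these inequalities, and the corresponding weight spaces of $V[0]$ are finite-dimensional. So the direct sum is finite.

If $\lie h$ kills $V$, then so does the ideal it generates, which is $L(\lie g)$. Thus a non-trivial $V$ contains a non-zero $v\in V_{\mu+n\delta}$ with $\mu(\alpha^\vee)>0$ for some $\alpha\in R$. The elements $x_\alpha\otimes t^n$, $\alpha^\vee$, $x_{-\alpha}\otimes t^{-n}$ span a copy of $\lie{sl}_2$ which acts integrably, and $v$ has positive weight for it. Therefore $(x_{-\alpha}\otimes t^{-n})v$ is a non-zero element of $V[0]$.
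\end{proof}

\subsection{}\label{F20}
The following filtration plays the part of the pseudo-Jordan-H\"older series of \cite{CG}. We shall not need any uniqueness statement.

\begin{prop}
Every object $V$ of $\Ifin$ has a finite filtration by submodules in which each quotient is simple or trivial. In particular, $V$ has a simple subquotient if $V\ne0$.
\end{prop}

\begin{proof}
By Lemma~\ref{F10}, a finite filtration of $V$ has at most $\dim V[0]$ non-trivial quotients. Choose one with as many as possible, and let $X$ be a non-trivial quotient. Put $X'=L(\lie g)X$ and $X''=X'\cap X^{L(\lie g)}$. If $U\subset X'$ is a submodule, then $U$ or $X/U$ is trivial by maximality, so $U\subset X''$ or $U=X'$. Hence $X'/X''$ is simple or zero. As $X''$ and $X/X'$ are trivial, it suffices to refine the filtration by $0\subset X''\subset X'\subset X$ for each such $X$.
\end{proof}

\subsection{}\label{F30}
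\begin{proof}[Proof of Theorem~\ref{main1}]
Put $V'=L(\lie g)V$. It contains $V_{\mu+n\delta}$ whenever $\mu\ne0$. Choose graded subspaces $U_1$ and $U_2$ such that
$$
V^{L(\lie g)}=U_1\oplus(V^{L(\lie g)}\cap V'),\qquad V=U_1\oplus U_2,\qquad U_2\supset V'.
$$
Both are submodules, and $V^{L(\lie g)}\cap U_2\subset V'$. If $U_2=U\oplus U'$ with $U$ trivial, then $U\subset V'=L(\lie g)U'\subset U'$, so $U=0$. By Lemma~\ref{F10}, a decomposition of $U_2$ into non-zero submodules therefore has at most $\dim V[0]$ summands. In a decomposition with the largest number of summands, all of them are indecomposable.
\end{proof}

\subsection{}\label{F40}
Let $\sim$ be the equivalence relation on the indecomposable objects of $\Ifin$ generated by $U\sim V$ whenever $\Hom(U,V)\ne0$. Equivalent objects are said to be \emph{linked}. A \emph{block} is the full subcategory of objects whose indecomposable summands lie in one given class. Equivalently, the blocks are the indecomposable direct summands of the category (see \cite[4.6]{CG}).

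\begin{lem}
Every indecomposable object of $\Ifin$ is linked to each of its simple subquotients.
\end{lem}

\begin{proof}
Let $V$ be indecomposable and let $X$ be a simple quotient of a submodule $U\subset V$. By Theorem~\ref{main1}, some indecomposable summand $U'$ of $U$ has non-zero image in $X$. Then $V\sim U'\sim X$.
\end{proof}

\subsection{}\label{F50}
Let $\Xi$ be the group of finitely supported functions $\bc^\times\to\Gamma$. The group $\bc^\times$ acts on it by $(a\cdot\chi)(z)=\chi(az)$. We write $\bar\chi$ for the orbit of $\chi$ and $\overline\Xi$ for the set of orbits. For simply laced $\lie g$, our main result is \cite[Theorem~2]{CG}.

\begin{thm}\label{main2}
For every simple Lie algebra $\lie g$, the blocks of $\Ifin$ are in bijection with $\overline\Xi$. They are the subcategories $\Ifin_{\bar\chi}$ defined in~\ref{L20}, and
$\Ifin=\bigoplus_{\bar\chi\in\overline\Xi}\Ifin_{\bar\chi}$.
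\end{thm}

\section{Loop modules and linking}\label{Link}

\subsection{}\label{L10}
Let $\cP$ be the group of finitely supported functions $\bc^\times\to P$, and let $\cP^+$ consist of those with values in $P^+$. The group $\bc^\times$ acts on $\cP$ by the same formula as on $\Xi$. Reduction modulo $Q$ is an equivariant homomorphism $\cP\to\Xi$, written $\xi\mapsto\chi_\xi$, and it maps $\cP^+$ onto $\Xi$.

For $\lambda\in P^+$ and $a\in\bc^\times$, let $V(\lambda)_a$ be $V(\lambda)$ with the action $(x\otimes f)v=f(a)xv$ of $L(\lie g)$. For $\bpi\in\cP^+$ set
$$
\cV(\bpi)=\bigotimes_{a}V(\bpi(a))_a,
$$
where $a$ runs over the support of $\bpi$. Laurent polynomials take arbitrary values on a finite set, so $\cV(\bpi)$ is a simple $L(\lie g)$-module. The weight $\lambda_\bpi=\sum_a\bpi(a)$ occurs in it, and all its $\lie h$-weights are $\le\lambda_\bpi$.

\subsection{}\label{L20}
The \emph{loop module} of a finite-dimensional $L(\lie g)$-module $M$ is $L(M)=M\otimes\bc[t^{\pm1}]$, with
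$$
(x\otimes t^k)(v\otimes t^n)=\bigl((x\otimes t^k)v\bigr)\otimes t^{k+n},\qquad d(v\otimes t^n)=nv\otimes t^n.
$$
This defines an exact functor $L$ with values in $\Ifin$. The module $\cV(a\cdot\bpi)$ is obtained from $\cV(\bpi)$ by multiplying the action of $x\otimes t^k$ by $a^{-k}$. Hence $v\otimes t^n\mapsto a^{-n}v\otimes t^n$ is an isomorphism
\begin{equation}\label{twist}
L(\cV(\bpi))\cong L(\cV(a\cdot\bpi)).
\end{equation}

We use the following part of the classification of simple objects by Chari and Pressley \cite{C,CP}.

\begin{prop}
\leavevmode
\begin{enumerate}[{\rm(i)}]
\item Every simple object of $\Ifin$ is isomorphic to a direct summand of $L(\cV(\bpi))$ for some $\bpi\in\cP^+$.
\item If $\bpi\in\cP^+$ is non-zero and its stabilizer in $\bc^\times$ has order $m$, then $L(\cV(\bpi))$ is a direct sum of $m$ simple modules.\qed
\end{enumerate}
\end{prop}

\noindent
For $\bpi=0$, the module $L(\cV(\bpi))=L(\bc)$ is the direct sum of all the one-dimensional objects. The classification is often stated in terms of the polynomials $\prod_a(1-au)^{\bpi(a)(\alpha^\vee)}$, for $\alpha$ simple. In those terms $m$ is the largest integer such that all of them lie in $\bc[u^m]$.

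\begin{defn}
A simple object has \emph{spectral character} $\bar\chi$ if it is isomorphic to a direct summand of $L(\cV(\bpi))$ for some $\bpi$ with $\chi_\bpi\in\bar\chi$. The full subcategory $\Ifin_{\bar\chi}$ consists of the objects all of whose simple subquotients have spectral character $\bar\chi$.
\end{defn}

\noindent
The spectral character of a simple object is unique. This is proved in~\ref{C30} and is not used before then.

\subsection{}\label{L30}
\begin{lem}
Let $\bpi,\bpi'\in\cP^+$ agree except at a point $a$. Suppose that $\lambda=\bpi(a)$ and $\mu=\bpi'(a)$ are adjacent, that $\mu\not\le\lambda$, and that $L(\cV(\bpi'))$ is simple. Then every simple summand of $L(\cV(\bpi))$ is linked to $L(\cV(\bpi'))$.
\end{lem}

\begin{proof}
Choose a non-zero $\lie g$-map $p:\lie g\otimes V(\lambda)\to V(\mu)$. As in \cite[Proposition~3.4]{CM}, the Leibniz rule shows that
$$
(x\otimes f)(v,w)=\bigl(f(a)xv,\ f(a)xw+f'(a)p(x\otimes v)\bigr)
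$$
defines an action of $L(\lie g)$ on $V(\lambda)\oplus V(\mu)$. Tensoring with $\bigotimes_{b\ne a}V(\bpi(b))_b$ gives an exact sequence
$$
0\longrightarrow N\longrightarrow E\longrightarrow M\longrightarrow0,\qquad N=\cV(\bpi'),\quad M=\cV(\bpi).
$$
Take $f$ vanishing at $a$ and on the support of $\bpi$, with $f'(a)=1$. Then $\lie g\otimes f$ kills $M$ and $N$ but not $E$, so the sequence does not split. As $M$ and $N$ are simple, every non-zero submodule of $E$ contains $N$.

Let $U$ be a non-zero submodule of $L(E)$. Setting $t=1$ gives an $L(\lie g)$-map $\ev:L(E)\to E$ which is injective on each eigenspace of $d$. Thus $\ev(U)$ is non-zero and contains $N$, so $\lambda_{\bpi'}$ is an $\lie h$-weight of $U$. It is not an $\lie h$-weight of $L(M)$, because $\mu\not\le\lambda$. Hence $U\cap L(N)\ne0$, and $U\supset L(N)$ since $L(N)$ is simple.

It follows that $L(E)$ is indecomposable. It contains $L(N)$ and maps onto every simple summand of $L(M)$, which proves the lemma.
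\end{proof}

\subsection{}\label{L40}
\begin{prop}
Two simple objects with the same spectral character are linked.
\end{prop}

\begin{proof}
Let $X$ and $X'$ be simple summands of $L(\cV(\bpi))$ and $L(\cV(\bpi'))$, where $\chi_\bpi$ and $\chi_{\bpi'}$ lie in one orbit. By \eqref{twist} we may assume that $\chi_\bpi=\chi_{\bpi'}$. Let $S$ be the union of the supports of $\bpi$ and $\bpi'$, and fix $b\in\bc^\times$ with $|b|>|a|$ for all $a\in S$.

Call $\brho\in\cP^+$ \emph{marked} if it is supported in $S\cup\{b\}$ and $\brho(b)=\theta$. An element of $\bc^\times$ which stabilizes such a $\brho$ permutes its support. It must fix $b$, the unique point of largest modulus, and so it equals $1$. By Proposition~\ref{L20}(ii), $L(\cV(\brho))$ is simple for every marked $\brho$.

Let $\brho$ and $\brho'$ be the marked functions which agree on $S$ with $\bpi$ and $\bpi'$ respectively. Lemma~\ref{L30}, applied at $b$ with $\lambda=0$ and $\mu=\theta$, gives $X\sim L(\cV(\brho))$ and $X'\sim L(\cV(\brho'))$. By Lemma~\ref{P10}, we can pass from $\brho$ to $\brho'$ through marked functions, at each step replacing the value at one point of $S$ by a different, adjacent weight. Two distinct weights can always be named $\lambda,\mu$ so that $\mu\not\le\lambda$. Hence Lemma~\ref{L30} applies to every step, and $L(\cV(\brho))\sim L(\cV(\brho'))$.
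\end{proof}

\section{Spectral characters of indecomposable objects}\label{Char}

\subsection{}\label{C10}
The other half of Theorem~\ref{main2} is the following statement, which we prove by restriction to $L(\lie h)$.

\begin{prop}
Every indecomposable object of $\Ifin$ belongs to $\Ifin_{\bar\chi}$ for some $\bar\chi\in\overline\Xi$.
\end{prop}

\subsection{}\label{C20}
For $\xi\in\cP$ and $h\otimes f\in L(\lie h)$ put $\langle\xi,h\otimes f\rangle=\sum_a\xi(a)(h)f(a)$. By interpolation, $\xi$ is determined by the linear form $\langle\xi,\,\cdot\,\rangle$. Note also that
\begin{equation}\label{scale}
\langle a^{-1}\cdot\xi,h\otimes t^n\rangle=a^n\langle\xi,h\otimes t^n\rangle.
\end{equation}

\begin{defn}
An $L(\lie h)$-module $X$ is of \emph{type} $\xi$ if there is an invertible linear operator $T_X$ on $X$ such that $h\otimes t^n$ acts as $\langle\xi,h\otimes t^n\rangle T_X^n$ for all $h\in\lie h$ and $n\in\bz$. We denote by $\cH_{\bar\chi}$ the class of direct summands of finite direct sums of $L(\lie h)$-modules whose types $\xi$ satisfy $\chi_\xi\in\bar\chi$.
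\end{defn}

\begin{lem}
A simple object of spectral character $\bar\chi$ belongs to $\cH_{\bar\chi}$. Every trivial object belongs to $\cH_{\bar0}$, and so does the adjoint module $L(\lie g)$.
\end{lem}

\begin{proof}
The module $\cV(\bpi)$ has a basis of vectors $v=\bigotimes_av_a$, where $v_a\in V(\bpi(a))$ has some weight $\xi(a)\in\bpi(a)+Q$. The subspace $v\otimes\bc[t^{\pm1}]$ of $L(\cV(\bpi))$ is of type $\xi$, the operator being multiplication by $t$, and $\chi_\xi=\chi_\bpi$. This proves the first assertion. It also covers $L(\lie g)\cong L(V(\theta)_1)$. A trivial object is of type $0$, with the identity as operator.
\end{proof}

\subsection{}\label{C30}
The next proposition is the key step. In it, $\Ext^1$ is taken in the category of all $L(\lie h)$-modules.

\begin{prop}
Let $A\in\cH_{\bar0}$, $X\in\cH_{\bar\chi}$ and $Y\in\cH_{\bar\chi'}$, where $\bar\chi\ne\bar\chi'$. Then
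$$
\Hom_{L(\lie h)}(A\otimes X,Y)=0,\qquad \Ext^1_{L(\lie h)}(X,Y)=0.
$$
\end{prop}

\begin{proof}
By additivity we may assume that $A$, $X$, $Y$ are of types $\zeta$, $\xi$, $\eta$, with $\chi_\zeta=0$, $\chi_\xi\in\bar\chi$ and $\chi_\eta\in\bar\chi'$. The space $Z=\Hom_\bc(A\otimes X,Y)$ is a module over $B=\bc[z_1^{\pm1},z_2^{\pm1},z_3^{\pm1}]$, where
$$
z_1\phi=\phi\circ(T_A\otimes1),\qquad z_2\phi=\phi\circ(1\otimes T_X),\qquad z_3\phi=T_Y\circ\phi.
$$
In the natural action of $L(\lie h)$ on $Z$, the element $u=h\otimes t^n$ acts as
$$
p_u=\langle\eta,u\rangle z_3^n-\langle\xi,u\rangle z_2^n-\langle\zeta,u\rangle z_1^n\in B.
$$
Suppose that all the $p_u$ vanish at a point $(a_1,a_2,a_3)\in(\bc^\times)^3$. Then \eqref{scale} gives
$$
a_3^{-1}\cdot\eta=a_2^{-1}\cdot\xi+a_1^{-1}\cdot\zeta.
$$
Reducing modulo $Q$, we obtain $\bar\chi'=\bar\chi$, which is false. By the Nullstellensatz the $p_u$ generate the unit ideal of $B$. So there are finitely many $f_i\in B$ and $u_i\in L(\lie h)$ such that
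\begin{equation}\label{unit}
\sum_if_i\,(u_i\cdot\phi)=\phi\qquad\text{for all }\phi\in Z.
\end{equation}
In particular $Z$ has no non-zero invariants, which is the first assertion.

For the second, take $A=\bc$, so that $Z=\Hom_\bc(X,Y)$. Let $0\to Y\to E\to X\to0$ be an extension of $L(\lie h)$-modules. Choose a linear section $\sigma:X\to E$ and put $c(u)=u\sigma-\sigma u\in Z$. Since $L(\lie h)$ is abelian, $u\cdot c(u')=u'\cdot c(u)$ for all $u,u'\in L(\lie h)$. Set $\phi=\sum_if_i\,c(u_i)$. The actions of $B$ and $L(\lie h)$ on $Z$ commute, so \eqref{unit} gives
$$
u\cdot\phi=\sum_if_i\,\bigl(u\cdot c(u_i)\bigr)=\sum_if_i\,\bigl(u_i\cdot c(u)\bigr)=c(u).
$$
Thus $\sigma-\phi$ is a section which commutes with $L(\lie h)$.
\end{proof}

Taking $A=\bc$ and $X=Y$, we see that a non-zero module belongs to at most one class $\cH_{\bar\chi}$. By Lemma~\ref{C20}, a simple object therefore has exactly one spectral character.

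\begin{cor}
Let $0\to Y\to E\to X\to0$ be exact in $\Ifin$, with $X\in\cH_{\bar\chi}$, $Y\in\cH_{\bar\chi'}$ and $\bar\chi\ne\bar\chi'$. Then the sequence splits.
\end{cor}

\begin{proof}
By the proposition there is a section $\sigma$ which commutes with $L(\lie h)$. For $x\in L^e(\lie g)$ put $c(x)=x\sigma-\sigma x\in\Hom_\bc(X,Y)$. Then
\begin{equation}\label{equiv}
u\,c(x)-c(x)\,u=c([u,x]),\qquad u\in L(\lie h).
\end{equation}
This shows that $x\otimes v\mapsto c(x)v$ is an $L(\lie h)$-map $L(\lie g)\otimes X\to Y$. It vanishes by the proposition with $A=L(\lie g)$. Now \eqref{equiv} with $x=d$ shows that $c(d)$ is an $L(\lie h)$-map $X\to Y$, and this vanishes by the proposition with $A=\bc$. Hence $\sigma$ is a map of $L^e(\lie g)$-modules.
\end{proof}

\subsection{}\label{C40}
\begin{proof}[Proof of Proposition~\ref{C10}]
Let $V$ be indecomposable. By Proposition~\ref{F20} it has a filtration $0=V_0\subsetneq\dots\subsetneq V_r=V$ with simple or trivial quotients. By Lemma~\ref{C20}, each quotient lies in both $\Ifin_{\bar\chi}$ and $\cH_{\bar\chi}$ for some $\bar\chi$, which we call its character. If $V_i/V_{i-1}$ and $V_{i+1}/V_i$ have different characters, then $V_{i+1}/V_{i-1}$ is their direct sum by Corollary~\ref{C30}. We can then interchange them by altering $V_i$.

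Let $\bar\chi$ be the character of $V_1$. Moving all quotients of character $\bar\chi$ to the bottom, we get a submodule $V'\ne0$ such that all simple subquotients of $V'$, and none of $V/V'$, have spectral character $\bar\chi$. Moving them to the top instead, we get a submodule $V''$ such that all simple subquotients of $V/V''$, and none of $V''$, have spectral character $\bar\chi$. Then $V'\cap V''$ and $V/(V'+V'')$ have no simple subquotients, so both are zero. Thus $V=V'\oplus V''$, and $V=V'$ since $V$ is indecomposable.
\end{proof}

\subsection{}\label{C50}
\begin{proof}[Proof of Theorem~\ref{main2}]
Trivial objects lie in $\Ifin_{\bar0}$. By Theorem~\ref{main1} and Proposition~\ref{C10}, every object is therefore a finite direct sum of objects of the categories $\Ifin_{\bar\chi}$. A morphism between objects of two different such categories is zero, since its image has no simple subquotient. This proves the direct sum decomposition, and shows that linked objects lie in the same $\Ifin_{\bar\chi}$.

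Conversely, any two indecomposable objects of $\Ifin_{\bar\chi}$ are linked, by Lemma~\ref{F40} and Proposition~\ref{L40}. Finally, $\Ifin_{\bar\chi}$ is non-zero, because $\chi=\chi_\bpi$ for some $\bpi\in\cP^+$ and $L(\cV(\bpi))$ has a simple summand.
\end{proof}

\section*{List of notations}
\noindent
\begin{tabular}{p{2in}l}
$R$, $\theta$, $Q$, $P$, $P^+$, $\Gamma$, $V(\lambda)$&\ref{P10}\\
$L(\lie a)$, $L^e(\lie g)$, $d$, $\Ifin$&\ref{P20}\\
$V[n]$, $V_{\mu+n\delta}$, $V^{L(\lie g)}$&\ref{P20}\\
$\sim$&\ref{F40}
\end{tabular}
\hfill
\begin{tabular}{p{2in}l}
$\Xi$, $\overline\Xi$, $\bar\chi$&\ref{F50}\\
$\cP$, $\cP^+$, $\chi_\xi$, $\cV(\bpi)$, $\lambda_\bpi$&\ref{L10}\\
$L(M)$, $\Ifin_{\bar\chi}$&\ref{L20}\\
$\langle\xi,u\rangle$, $T_X$, $\cH_{\bar\chi}$&\ref{C20}
\end{tabular}

\end{document}
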